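\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Gp}{\varGamma^\bot}
\newcommand{\GL}{\varGamma_{\mathrm{L}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uloc}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
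\title{The time-periodic Stokes fundamental solution for bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purely periodic part of the time-periodic Stokes fundamental solution is constructed in dimension $n\geq2$ for bounded measurable viscosity and transport coefficients. Its leading term at infinity, of order $\abs{x-y}^{-n}$, is identified uniformly in time. For any viscosity and any solenoidal drift this term is one and the same explicit dipole. The remainder estimate and the ranges of integrability are shown to be optimal.
\end{abstract}

\noindent\textbf{MSC2020:} Primary 35Q30, 35B10, 35A08, 35R05, 76D07.\\
\noindent\textbf{Keywords:} Stokes equations, time-periodic, fundamental solution, measurable coefficients.

\section{Introduction}

In the whole space, time-periodic Stokes flows can be written as convolutions with a fundamental solution. Let $n\geq 2$, fix a period $\per>0$, and put $\torus:=\R/\per\Z$ and $G:=\R^n\times\torus$, where $\torus$ carries the normalized Haar measure. \textsc{Kyed} \cite{Kyed} found a fundamental solution to
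\begin{align*}
\partial_tu-\Delta u+\nabla\mathfrak p=f,\qquad \Div u=0\qquad\text{in }G
\end{align*}
whose velocity is the sum of the steady-state Stokes tensor and a \emph{purely periodic} part $\Gp$, that is, a part with vanishing time mean. By his main theorem, $\Gp\in L^q(G)$ for $1<q<\frac n{n-1}$, convolution with $\Gp$ maps $L^q(G)$ into the parabolic Sobolev space $W^{2,1,q}(G)$ for $1<q<\infty$, and
\begin{align}\label{KyedDecay}
\norm{\Gp(x,\cdot)}_{L^r(\torus)}\leq C(r,\varepsilon)\,\abs x^{-n}\qquad(1\leq r<\infty,\ \abs x\geq\varepsilon).
\end{align}
\textsc{Eiter} and \textsc{Kyed} \cite{EK} added a constant drift, enlarged the range of integrability to $1<q<\frac{n+2}n$, proved $\nabla\Gp\in L^q(G)$ for $1\leq q<\frac{n+2}{n+1}$, and extended \eqref{KyedDecay} to spatial derivatives. See also \cite{HK} for estimates near the pole in the plane, and \cite{ES} for applications to exterior flows. The estimates in \cite{Kyed,EK} are derived from explicit formulas involving Hankel functions.

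Our purpose is to replace \eqref{KyedDecay} with an asymptotic formula, and to do so without any regularity or decay of the coefficients. We consider\footnote{Our conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(\Div F)_i=\sum_j\partial_jF_{ij}$ and $(u\otimes b)_{ij}=u_ib_j$.}
\begin{align}\label{system}
\partial_tu-\Div\big(A(x)\nabla u+V(x)u\big)+\nabla\mathfrak p=f,\qquad\Div u=0\qquad\text{in }G.
\end{align}
The linear maps $A(x):\R^{n\times n}\to\R^{n\times n}$ and $V(x):\R^n\to\R^{n\times n}$ are measurable in $x$, and for some $\kappa>0$
\begin{align}\label{ellipticity}
A(x)\xi:\xi\geq\kappa\abs\xi^2,\qquad\abs{A(x)}+\abs{V(x)}\leq\kappa^{-1}.
\end{align}
A viscosity $\nu\in L^\infty(\R^n)$ with $\nu\geq\nu_0>0$ is covered by
\begin{align}\label{viscosity}
A(x)\xi=\nu(x)(\xi+\xi^\top)-\nu_0\,\xi^\top,
\end{align}
since $\Div(\nabla u^\top)=0$. A bounded solenoidal drift $b$ corresponds to $Vu=-u\otimes b$. In this case $\Div(Vc)=0$ for all $c\in\R^n$, which we abbreviate as $\Div V=0$. The linearization of the Navier--Stokes equations about a bounded steady flow $b$ corresponds to $Vu=-u\otimes b-b\otimes u$.

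Let $\PP$ be the Helmholtz projection, let $L=-\PP\Div(A\nabla+V)$ be realized in $L^2_\sigma(\R^n)$ by its sesquilinear form, and put $\lambda_k:=2\pi ik/\per$. We assume that the purely periodic problem is uniquely solvable in $L^2$:
\begin{align}\label{nonresonance}
\forall k\in\Z\setminus\{0\}:\quad\lambda_k+L:D(L)\to L^2_\sigma(\R^n)\ \text{ is bijective.}
\end{align}
This is automatic for $V=0$ and for every bounded solenoidal drift; see Section~\ref{prelim}. If $f$ belongs to the Schwartz--Bruhat space $\mathscr S(G)$ and has Fourier coefficients $f_k$ in time, the purely periodic part of the solution is
\begin{align*}
u^\bot:=\sum_{k\neq0}\e^{\lambda_kt}(\lambda_k+L)^{-1}\PP f_k .
\end{align*}
We call a locally integrable function $\Gp:\R^n\times\R^n\times\torus\to\R^{n\times n}$ the \emph{purely periodic fundamental solution} if, for all such $f$,
\begin{align}\label{representation}
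u^\bot(x,t)=\int_G\Gp(x,y,t-s)f(y,s)\dd y\dd s .
\end{align}
It is unique up to a null set. Its far field will be expressed through the Hessian of the fundamental solution $\GL$ of $-\Delta$,
\begin{align*}
P(x):=\nabla^2\GL(x)=\frac{n\,x\otimes x-\abs x^2I}{\omega_n\abs x^{n+2}}\qquad(x\neq0),
\end{align*}
where $\omega_n$ is the area of the unit sphere. We put $\ell(d):=1$ if $Vu=-u\otimes b$ with constant $b$, in particular if $V=0$, and $\ell(d):=\log(2+d)$ otherwise. By $L^p_\uloc$ we denote the space of functions $g$ on $\R^n$ with $\sup_x\norm g_{L^p(B_1(x))}<\infty$.

For $n\geq3$, solutions to elliptic systems with measurable coefficients may be unbounded, so a pointwise estimate must in general contain a weight. We call $A$ \emph{regular} if every weak solution to $-\Div(A\nabla v)+\nabla\mathfrak p=0$, $\Div v=0$ in a ball $B_r(x)$ with $r\leq1$, and every weak solution to the transposed system, satisfies
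\begin{align}\label{regular}
\norm v_{L^\infty(B_{r/2}(x))}\leq Cr^{-n/2}\norm v_{L^2(B_r(x))}.
\end{align}
Uniformly continuous tensors are regular. More generally, so are tensors that are merely measurable in one variable and have small mean oscillation on small balls in the others \cite[Section~2]{CY}. We prove the following.

\begin{thm}\label{main}
Let $n\geq2$ and assume \eqref{ellipticity} and \eqref{nonresonance}. Then the purely periodic fundamental solution $\Gp$ exists. There are an exponent $p$, with $p=\infty$ if $n=2$ and $p>\frac{2n}{n-2}$ if $n\geq3$, a weight $W\in L^p_\uloc$, and a function $M:G\to\R^{n\times n}$ with $\abs{M(x,t)}\leq W(x)$, such that for almost all $(x,y)$
\begin{align}\label{expansion}
\norm{\Gp(x,y,\cdot)-M(x,\cdot)P(x-y)}_{L^\infty(\torus)}\leq W(x)W(y)\,\frac{\ell(\abs{x-y})}{\abs{x-y}^{n+1}} .
\end{align}
Moreover,
\begin{align}
&\forall q\in\big(1,\tfrac{n+2}n\big):&& y\mapsto\norm{\Gp(\cdot,y,\cdot)}_{L^q(G)}\ \text{ belongs to }L^q_\uloc,\label{summability}\\
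&\forall q\in\big(1,\tfrac{n+2}{n+1}\big):&& y\mapsto\norm{\nabla_x\Gp(\cdot,y,\cdot)}_{L^q(G)}\ \text{ belongs to }L^q_\uloc,\label{gradsummability}
\end{align}
and for $q\in(p',p)$, $s\in(1,\infty)$ and $Y:=L^s(\torus;L^q(\R^n))$,
\begin{align}\label{maxreg}
\forall f\in\mathscr S(G):\quad\norm{u^\bot}_Y+\norm{\partial_tu^\bot}_Y+\norm{Lu^\bot}_Y\leq C\norm f_Y .
\end{align}
In addition:
\begin{enumerate}[(i)]
\item If $\Div V=0$, then $M(x,t)=(\frac\per2-t)I$ for $0<t<\per$, and \eqref{gradsummability} also holds for $q=1$. For almost every $y$, the function $\Gp(\cdot,y,\cdot)$ lies in no space $L^q(G)$ with $q=1$ or $q\geq\frac{n+2}n$.
\item If $n=2$ or $A$ is regular, then $p=\infty$, the weight $W$ can be taken constant, and $\norm{\Gp(x,y,\cdot)}_{L^\infty(\torus)}\leq C\abs{x-y}^{-n}$ for almost all $(x,y)$.
\end{enumerate}
\end{thm}

One may ask for a smaller remainder, for an estimate without weights in all dimensions, or for coefficients that depend periodically on time. None of these is possible. To state this, put
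\begin{align*}
\mathcal R_N(x):=\int_{B_N(0)}\norm{\Gp(x,y,\cdot)-M(x,\cdot)P(x-y)}_{L^1(\torus)}\dd y .
\end{align*}

\begin{thm}\label{sharp}
Let $n\geq2$.
\begin{enumerate}[(i)]
\item Let $V=0$, and let $A$ be given by \eqref{viscosity} with $\nu\in C^1(\R^n)$. If $\mathcal R_N(x)=o(\abs x^{-n-1})$ as $\abs x\to\infty$ for every $N$, then $\nu$ is constant.
\item For $A=I$ and a suitable bounded solenoidal drift, $\mathcal R_1(x)$ is not $o(\abs x^{-n-1}\log\abs x)$.
\item Let $n\geq3$, $q>\frac{2n}{n-2}$ and $V=0$. There is a symmetric $A$ satisfying \eqref{ellipticity} for which \eqref{expansion} holds with no $W\in L^q_\loc$, and \eqref{maxreg} fails for both $q$ and $q'$.
\item Let $\frac n2<a<n$ and $V=0$. There are a smooth symmetric tensor $A(x,t)$ on $G$ satisfying \eqref{ellipticity}, a force $f\in C_0^\infty(G)$, and a smooth solution $u$ to \eqref{system} which vanishes at infinity and has $\nabla u\in L^2(G)$, such that $u^\bot=u-\int_\torus u\dd t$ satisfies
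\[\limsup_{\abs x\to\infty}\abs x^a\norm{u^\bot(x,\cdot)}_{L^1(\torus)}>0 .\]
\end{enumerate}
\end{thm}

\begin{rem}
For $A=I$ and a constant drift, $\Gp$ is the kernel of \cite{Kyed,EK} evaluated at $x-y$, and $\norm u_{W^{2,q}}\leq C(\norm u_q+\norm{Lu}_q)$. Theorem~\ref{main} therefore contains the three estimates of \cite{Kyed} and the two integrability results of \cite{EK}. It extends \eqref{KyedDecay} to $r=\infty$ and $\varepsilon=0$. We do not consider the higher derivatives treated in \cite{EK}, which need not exist for measurable coefficients.

The theorem neither uses nor asserts anything about the steady-state problem. Whenever that problem has a fundamental solution, as in \cite{CY,Galdi}, its sum with $\Gp$ is the velocity part of a fundamental solution to \eqref{system}. The pressure is recovered from $\nabla\mathfrak p=(I-\PP)(f+\Div(A\nabla u+Vu))$.
\end{rem}

\begin{rem}
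Let $\Div V=0$ and $f\in C_0^\infty(G)$, and let $F(t)$ be the mean-free primitive of the purely periodic part of the net force $\int f(y,t)\dd y$. Then \eqref{expansion} yields, uniformly in $t$,
\[u^\bot(x,t)=P(x)F(t)+O\big(W(x)\,\ell(\abs x)\,\abs x^{-n-1}\big)\qquad\text{as }\abs x\to\infty .\]
To leading order, the oscillation is thus a potential flow that depends neither on the viscosity nor on the drift, even if these have no limit at infinity.
\end{rem}

The Stokes operator with measurable coefficients and $V=0$ has been studied by \textsc{Tolksdorf} \cite{T1,T2}, \textsc{Haardt} and \textsc{Tolksdorf} \cite{HT}, and \textsc{Haardt} \cite{H}. Maximal regularity for $\abs{\frac1q-\frac12}<\frac1n$ is proved in \cite{T1}, and \cite{H} develops the $L^q$ theory on the full range known for elliptic systems. For $V=0$, estimate \eqref{maxreg} should be regarded as a periodic form of that theory. Our main contribution is the description of the kernel. Between two unit balls at distance $d$, the off-diagonal estimate in \cite{HT} bounds $(1+L)^{-1}\PP\Div$ by $d^{-(n+2)/2+\varepsilon}$. We need the bound $d^{-n-1}$, and we obtain it from \textsc{Jaffard}'s lemma \cite{J} on inverses of matrices with polynomial decay. To pass from $L^2$ bounds to pointwise bounds we use a Hilbert--Schmidt argument. It adapts the idea with which \textsc{Conlon}, \textsc{Giunti} and \textsc{Otto} \cite{CGO} constructed Green functions of elliptic systems for almost every pole. For constant viscosity, potential far fields are familiar from the initial-value problem; see \cite{BV}.

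\section{Preliminaries}\label{prelim}

Function spaces are complex, and we suppress the number of components. The index $\sigma$ marks solenoidal fields. We write $\jb x:=1+\abs x$, and $\norm T$ is the norm of an operator between $L^2$ spaces. A parabolic scaling only changes $\kappa$ and the range of radii in \eqref{regular}, and the latter is immaterial by a covering argument. We therefore assume $\per=1$.

The operator $L$ belongs to the form
\[\mathfrak a(u,\varphi):=\int(A\nabla u+Vu):\overline{\nabla\varphi}\dd x\]
on $H^1_\sigma(\R^n)$. For an open set $\Omega$, the statement ``$Lu=g$ in $\Omega$'' means that $u\in H^1_\loc(\Omega)$ is solenoidal and $\mathfrak a(u,\varphi)=(g,\varphi)$ for all $\varphi\in C^\infty_{0,\sigma}(\Omega)$. For $L^*$ we use $\overline{\mathfrak a(\varphi,u)}$ instead.

By \eqref{ellipticity} and Young's inequality there are $\theta\in(\frac\pi2,\pi)$ and $\Lambda\in(1,\infty)\setminus2\pi\Z$, depending only on $\kappa$, such that
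\begin{align}\label{coercive}
\big|\lambda\norm u_2^2+\mathfrak a(u,u)\big|\geq c\big(\abs\lambda\norm u_2^2+\norm{\nabla u}_2^2\big)
\end{align}
for $\abs\lambda\geq\Lambda$ and $\abs{\arg\lambda}\leq\theta$. For a bounded solenoidal drift we have $\operatorname{Re}\mathfrak a(u,u)\geq\kappa\norm{\nabla u}_2^2$. Taking real and imaginary parts, we then obtain \eqref{coercive} for all $\lambda=\lambda_k\neq0$ as well, and \eqref{nonresonance} follows from the Lax--Milgram lemma.

Let $\gamma$ be the boundary of $\{\abs\lambda>\Lambda,\ \abs{\arg\lambda}<\theta\}$, traversed from $\infty\e^{-i\theta}$ to $\infty\e^{i\theta}$, and put
\[\Sigma:=\gamma\cup\{\lambda_k\mid0<\abs{\lambda_k}<\Lambda\},\qquad R(\lambda):=(\lambda+L)^{-1}\PP .\]
The operators $R(\lambda):H^{-1}\to H^1_\sigma$ are bounded uniformly in $\lambda\in\Sigma$. On $\gamma$ this follows from \eqref{coercive}, and at the remaining points from \eqref{nonresonance} and the resolvent identity. With $\delta:=\frac12(\theta-\frac\pi2)$, the analytic semigroup is given by
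\begin{align}\label{dunford}
S(z):=\e^{-zL}\PP=\frac1{2\pi i}\int_\gamma\e^{\lambda z}R(\lambda)\dd\lambda\qquad(z\neq0,\ \abs{\arg z}\leq\delta).
\end{align}
We call a complex measure $\mu$ on $\Sigma$ \emph{admissible} if
\[[\mu]:=\int\abs\lambda^{4n}\dd\abs\mu<\infty\qquad\text{and}\qquad\int\lambda^j\dd\mu=0\quad(j=0,\dots,4n-1).\]

Let $P_r=r^{-n}P_1(\cdot/r)$ be the smooth convolution kernel of $\e^{r^2\Delta}\PP$. If $\Phi_s$ denotes the heat kernel, then $P_1=P+\Phi_1I-\int_0^1\nabla^2\Phi_s\dd s$ away from the origin. Hence
\begin{align}\label{oseen}
\abs{P_1(x)}\leq C\jb x^{-n},\qquad\abs{\nabla P_1(x)}\leq C\jb x^{-n-1},\qquad\abs{P_r(x)-P(x)}\leq Cr\abs x^{-n-1}.
\end{align}
We further put $\rho(x):=\jb x^{-n-1}\ell(\abs x)$ and $\rho_r:=r^{-n}\rho(\cdot/r)$.

For $i\in\Z^n$ let $Q_i:=i+[0,1)^n$. For a bounded operator $T$ between $L^2$ spaces over $\R^n$ put
\[T_{ij}:=1_{Q_i}T1_{Q_j},\qquad\norm T_\J:=\sup_{i,j}\jb{i-j}^{n+1}\norm{T_{ij}} .\]
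The operators with finite norm form the Jaffard class $\J$. It is complete and contains multiplications by bounded functions. One has $\norm T\leq C_0\norm T_\J$ and $\norm{T_1T_2}_\J\leq C_0\norm{T_1}_\J\norm{T_2}_\J$ with $C_0=C_0(n)$. Each $T\in\J$ extends to $h\in L^2_\uloc$ by the series $Th:=\sum_jT(1_{Q_j}h)$, which converges in $L^2_\loc$ and satisfies
\begin{align}\label{blocksum}
\norm{Th}_{L^2(Q_i)}\leq\norm T_\J\sum_j\jb{i-j}^{-n-1}\norm h_{L^2(Q_j)} .
\end{align}

In Section~\ref{proofmain}, constants $C$ may depend on $n$, $\kappa$, the exponents, and the constant in \eqref{regular} if that condition is used. They depend on $\norm{R(\lambda_k)}$ only when points of $\Sigma\setminus\gamma$ are involved. In particular, statements that involve only $\gamma$ do not require \eqref{nonresonance}.

\section{Proof of main theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
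Let $p$ be the exponent from Lemma~\ref{chainlem} below.

\emph{The kernel of the semigroup.} Let $r\in\{1,\frac12,\frac14,\dots\}$, $r^2/4\leq\abs z\leq r^2$ and $\abs{\arg z}\leq\delta$. The coefficients $A(r\,\cdot)$ and $rV(r\,\cdot)$ satisfy \eqref{ellipticity}, and they inherit \eqref{regular}, with unchanged constants. By Cauchy's theorem, the measure $\frac1{2\pi i}\e^{\lambda z/r^2}\mathrm d\lambda$ on $\gamma$ is admissible, and its norm $[\,\cdot\,]$ is bounded independently of $z$ and $r$. We apply Lemma~\ref{kernellem} below to these data and scale back. By \eqref{dunford}, $S(z)$ has a kernel $K(z;x,y)$, and there is a matrix field $m(z;x)$ with
\begin{align}
&\abs{K(z;x,y)-m(z;x)P_r(x-y)}\leq Cw_r(x)w_r(y)\rho_r(x-y),\qquad\abs{m(z;x)}\leq Cw_r(x),\label{Kexp}\\
&\abs{\nabla_xK(z;x,y)}\leq Cr^{-1}\tilde w_r(x)w_r(y)\,(r+\abs{x-y})^{-n}.\label{Kgrad}
\end{align}
The weights satisfy $w_r\geq1$ and
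\begin{align}\label{weights}
r^{-n/p}\norm{w_r}_{L^p(B_r(x))}+r^{-n/2}\norm{\tilde w_r}_{L^2(B_r(x))}\leq C\qquad(x\in\R^n).
\end{align}
In particular, the $w_r$ are bounded in $L^p_\uloc$. If $\Div V=0$, then $m(z;x)=I$, and the last factor in \eqref{Kgrad} can be replaced with $\rho_r(x-y)$.

If two values of $r$ are possible for the same $z$, they produce the same $m(z;\cdot)$. To see this, let $y\to\infty$ in \eqref{Kexp} along points where both weights are bounded, and use $\abs{P(x)^{-1}}\leq C\abs x^n$. Moreover, for $t,t'\in[r^2/4,r^2]$ the difference of the two measures also annihilates $\lambda^{-1}$. Lemma~\ref{kernellem} thus gives $\abs{m(t;x)-m(t';x)}\leq Crw_r(x)$. Summing over dyadic $r$, we obtain
\begin{align}\label{W0}
\sup_{0<t\leq1}\abs{m(t;x)}\leq CW_0(x),\qquad W_0:=\sum_rr^{1/4}w_r\in L^p_\uloc .
\end{align}

\emph{Construction of $\Gp$.} Let $k\neq0$, $\abs\zeta=1$ and $\abs{\arg\zeta}\leq\delta$. Integrating the derivative of $\e^{-\lambda_kz}S(z)R(\lambda_k)$ along the segment from $0$ to $\zeta$, we find
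\begin{align}\label{laplace}
R(\lambda_k)=\int_0^\zeta\e^{-\lambda_kz}S(z)\dd z+\e^{-\lambda_k\zeta}S(\zeta)R(\lambda_k).
\end{align}
By \eqref{dunford} and the resolvent identity,
\begin{align}\label{SR}
S(\zeta)R(\lambda_k)=\frac1{2\pi i}\int_\gamma\frac{\e^{\lambda\zeta}}{\lambda_k-\lambda}R(\lambda)\dd\lambda+1_{\{\abs{\lambda_k}<\Lambda\}}\,\e^{\lambda_k\zeta}R(\lambda_k).
\end{align}
For $0\leq t\leq1$ put
\[\phi_t(\lambda):=\frac{\e^{\lambda t}}{1-\e^\lambda}+\frac1\lambda,\qquad
\mu_t:=\frac1{2\pi i}\e^\lambda\phi_t(\lambda)\dd\lambda\big|_\gamma+\sum_{0<\abs{\lambda_k}<\Lambda}\e^{\lambda_kt}\delta_{\lambda_k}.\]
The function $\phi_t$ is bounded on $\gamma$ uniformly in $t$. It has residue $-\e^{\lambda_kt}$ at $\lambda_k\neq0$, and it is holomorphic at $0$ with $\phi_t(0)=\frac12-t$. By the residue theorem, $\mu_t$ is admissible, and
\begin{align}\label{sawtooth}
[\mu_t]\leq C,\qquad\int\lambda^{-1}\dd\mu_t=\tfrac12-t .
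\end{align}
As a function of $t$, $\phi_t(\lambda)$ has mean zero and Fourier coefficients $(\lambda_k-\lambda)^{-1}$ for $k\neq0$. Hence \eqref{laplace} and \eqref{SR} with $\zeta=1$ show that the bounded family of operators
\begin{align}\label{operator}
S(t)-\int_0^1S(s)\dd s+\int R(\lambda)\dd\mu_t(\lambda)\qquad(0<t<1)
\end{align}
has mean zero and Fourier coefficients $R(\lambda_k)$ for $k\neq0$. With the notation of Lemma~\ref{kernellem} we define
\begin{align}\label{definition}
\begin{aligned}
\Gp(x,y,t)&:=K(t;x,y)-\int_0^1K(s;x,y)\dd s+K_{\mu_t}(x,y),\\
M(x,t)&:=m(t;x)-\int_0^1m(s;x)\dd s+M_{\mu_t}(x).
\end{aligned}
\end{align}
The operators \eqref{operator} are real, so $\Gp$ is real and $M$ may be replaced with its real part.

\emph{Integrability.} We sum \eqref{Kexp} and \eqref{Kgrad} over cubes of side $r$ and use \eqref{oseen} and \eqref{weights}. For $1<q\leq2$ and $r^2/4\leq t\leq r^2$ this gives
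\begin{align}\label{Lq}
\norm{K(t;\cdot,y)}_q\leq Cw_r(y)\,t^{-\frac n2(1-\frac1q)},\qquad
\norm{\nabla_xK(t;\cdot,y)}_q\leq Cw_r(y)\,t^{-\frac12-\frac n2(1-\frac1q)}.
\end{align}
If $\Div V=0$, the second estimate also holds for $q=1$, since $\rho\in L^1$. The kernels $K_{\mu_t}$ satisfy both estimates with right-hand side $Cw_1(y)$. Now raise \eqref{Lq} to the power $q$, and integrate over $y$ in a unit ball and over $0<t<1$. The time integrals converge for $q<\frac{n+2}n$ and $q<\frac{n+2}{n+1}$, respectively. The middle term in \eqref{definition} is handled by Jensen's inequality. This proves \eqref{summability} and \eqref{gradsummability}. It also justifies the use of Fubini's theorem, so \eqref{representation} follows from \eqref{operator}.

\emph{The expansion.} We have $\ell(d/r)\leq Cr^{-1/2}\ell(d)$. Hence \eqref{Kexp} and \eqref{oseen} imply
\[\abs{K(t;x,y)-m(t;x)P(x-y)}\leq Cr^{1/2}w_r(x)w_r(y)\frac{\ell(\abs{x-y})}{\abs{x-y}^{n+1}},\]
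and $r^{1/2}w_r(x)w_r(y)\leq W_0(x)W_0(y)$. The same bound holds for $K_{\mu_t}-M_{\mu_t}P$ with $r=1$. Together with \eqref{W0}, this proves \eqref{expansion} and $\abs M\leq W$ for $W:=CW_0$. If $n=2$ or $A$ is regular, then $p=\infty$ and $w_r\leq C$. Each term of $\Gp$ in \eqref{definition} is then bounded by $C\abs{x-y}^{-n}$, which proves (ii).

\emph{The case $\Div V=0$.} Here $m(t;x)=I$, and $M_{\mu_t}=(\frac12-t)I$ by \eqref{sawtooth}. This gives the formula for $M$. For almost every $y$, the right-hand side of \eqref{expansion} is integrable over $\abs{x-y}>1$, whereas $P(x-y)$ is not. Thus $\Gp(\cdot,y,\cdot)\notin L^1(G)$.

Next let $q=\frac{n+2}n$. Since $\frac n2(1-\frac1q)<1$, estimate \eqref{Lq} shows that the last two terms of $\Gp$ in \eqref{definition} belong to $L^q(G)$ for almost every $y$. By Fatou's lemma, for almost every $y$ there are infinitely many dyadic $r$ with $w_r(y)\leq C_y$. On the annulus $\Omega:=\{Nr<\abs{x-y}<2Nr\}$ with $N$ large, we have
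\[\int_\Omega\abs{P_r(x-y)}\dd x\geq c,\qquad\int_\Omega w_r(x)\rho_r(x-y)\dd x\leq CN^{-1}\log N .\]
Fix $N$ so large, depending on $C_y$, that \eqref{Kexp} gives $\norm{K(t;\cdot,y)}_{L^1(\Omega)}\geq c/2$ for these $r$ and $r^2/4<t<r^2$. By H\"older's inequality, $\norm{K(t;\cdot,y)}_q^q\geq c_yr^{-2}$. Infinitely many disjoint time intervals therefore contribute a fixed amount each, and $\Gp(\cdot,y,\cdot)\notin L^q(G)$. Larger exponents are excluded by interpolation with \eqref{summability}. This proves (i).

\emph{The convolution estimate.} Put $\mathcal Mg(x):=\sup_{s>0}(\fint_{B_s(x)}\abs g^{p'})^{1/p'}$. If $\abs{x-x'}<r$, then H\"older's inequality and \eqref{weights} give
\[\int w_r(y)\rho_r(x-y)\abs{g(y)}\dd y\leq C\sum_{j\geq0}2^{-j/2}\fint_{B_{2^jr}(x')}w_r\abs g\leq C\mathcal Mg(x').\]
We multiply by $w_r(x)\abs{h(x)}$, average over $x\in B_r(x')$, and integrate in $x'$. The result is
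\[\iint w_r(x)w_r(y)\rho_r(x-y)\abs{g(y)}\abs{h(x)}\dd y\dd x\leq C\int\mathcal Mg\,\mathcal Mh .\]
On solenoidal fields, convolution with $P_r$ equals convolution with $\Phi_{r^2}\leq C\rho_r$. Since $S(z)=S(z)\PP$, estimate \eqref{Kexp} shows that $T=S(z)$ satisfies
\begin{align}\label{domination}
\abs{(Tg,h)}\leq C\int\mathcal M(\PP g)\,\mathcal Mh\qquad(g,h\in L^2)
\end{align}
uniformly for $0<\abs z\leq1$, $\abs{\arg z}\leq\delta$. The measures in \eqref{SR} are admissible with norms bounded in $k$, so \eqref{domination} also holds for $T=S(\zeta)R(\lambda_k)$. Choose $\zeta=\e^{-i\delta\operatorname{sgn}k}$ in \eqref{laplace}. Then $\abs{\e^{-\lambda_kz}}=\e^{-\abs{\lambda_kz}\sin\delta}$ on the segment, and \eqref{domination} follows for $T_k:=\lambda_kR(\lambda_k)$ uniformly in $k$. Put $T_0:=0$.

Since $p'<\min(2,q,q')$, duality and the vector-valued maximal inequality \cite{FS} now give
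\[\Big\|\Big(\sum_j\abs{T_{k_j}g_j}^2\Big)^{1/2}\Big\|_q\leq C\Big\|\Big(\sum_j\abs{g_j}^2\Big)^{1/2}\Big\|_q .\]
That is, $\{T_k\}$ is $\mathcal R$-bounded on $L^q(\R^n)$. So is $\{k(T_{k+1}-T_k)\}$, because $(k+1)(T_{k+1}-T_k)=(\PP-T_k)T_{k+1}$ for $k\neq0,-1$. By \cite[Theorem~1.3]{AB}, a sequence of operators on a UMD space with these two properties is a Fourier multiplier on $L^s(\torus)$, $1<s<\infty$. Hence $\norm{\partial_tu^\bot}_Y\leq C\norm f_Y$. Since $u^\bot$ has time mean zero and $Lu^\bot=\PP(f-f_0)-\partial_tu^\bot$, we conclude \eqref{maxreg}.
\end{proof}

\begin{lem}\label{kernellem}
There are functions $w\geq1$ and $\tilde w$ with $\norm w_{L^p_\uloc}+\norm{\tilde w}_{L^2_\uloc}\leq C$ and the following property. For every admissible $\mu$, the operator $\int R(\lambda)\dd\mu$ has an integral kernel $K_\mu$, and there is a matrix field $M_\mu$, such that almost everywhere
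\begin{align}
&\abs{K_\mu(x,y)-M_\mu(x)P_1(x-y)}\leq C[\mu]\,w(x)w(y)\rho(x-y),\qquad\abs{M_\mu}\leq C[\mu]\,w,\label{Kmu}\\
&\abs{\nabla_xK_\mu(x,y)}\leq C[\mu]\,\tilde w(x)w(y)\jb{x-y}^{-n}.\label{Kmugrad}
\end{align}
Both $K_\mu$ and $M_\mu$ are linear in $\mu$. If $\int\lambda^{-1}\dd\mu=0$, then $\abs{M_\mu}\leq C[\mu]\norm V_\infty w$. If $\Div V=0$, then $M_\mu=(\int\lambda^{-1}\dd\mu)I$, and \eqref{Kmugrad} holds with $\rho(x-y)$ in place of $\jb{x-y}^{-n}$.
\end{lem}

\begin{proof}
Fix $x_0,y_0\in\R^n$ and take $m_\lambda$ from Lemma~\ref{resolventlem} below. Define operators from $L^2(B_2(y_0))$ to $L^2(B_2(x_0))$ by
\[T(\lambda)g:=R(\lambda)g-m_\lambda P_1(x_0-y_0)\int g\dd y,\qquad T_j:=\int(-\lambda)^jT(\lambda)\dd\mu\quad(0\leq j\leq4n).\]
Then $\norm{T_j}\leq C[\mu]\rho(x_0-y_0)$, and the integrals $T_jg$ converge in $H^1(B_2(x_0))$.

The field $(\lambda+L)T(\lambda)g$ does not depend on $\lambda$. Since $\mu$ is admissible, it follows that $LT_jg=T_{j+1}g$ in $B_2(x_0)$ for $j<4n$. The field $T(\lambda)^*h$ differs from $(\bar\lambda+L^*)^{-1}\PP h$ by a constant vector $c$. Such a vector contributes to neither side of the weak formulation, because $\mathfrak a(\varphi,c)=0$ and $\int\varphi=0$ for $\varphi\in C^\infty_{0,\sigma}$. Hence also $L^*T_j^*h=T_{j+1}^*h$ in $B_2(y_0)$.

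Let $X$, $E$ be given by Lemma~\ref{chainlem} below for $L$ and $x_0$, and let $X'$, $E'$ be given by it for $L^*$ and $y_0$. We have shown that the operator matrix $\mathbf T:=(T_{i+j})_{i,j=0}^{2n}$ has range in $X$ and that its adjoint has range in $X'$. Thus $\mathbf T$ vanishes on the orthogonal complement of $X'$. If $g$ is supported in $B_1(y_0)$, the orthogonal projection of $(g,0,\dots,0)$ onto $X'$ is $\int E'(y)^*g(y)\dd y$. Consequently
\[T_0g(x)=\int E(x)\,\mathbf T\,E'(y)^*g(y)\dd y\qquad(x\in B_1(x_0)).\]
With $M_\mu:=\int m_\lambda\dd\mu$, the kernel of $\int R(\lambda)\dd\mu$ on $B_1(x_0)\times B_1(y_0)$ is therefore
\begin{align}\label{localkernel}
K_\mu(x,y)=M_\mu(x)P_1(x_0-y_0)+E(x)\,\mathbf T\,E'(y)^* .
\end{align}

In the same way, the columns of $\big(\int(-\lambda)^jm_\lambda\dd\mu\big)_{j=0}^{2n}$ belong to $X$. By \eqref{mbound}, their norm is at most $C[\mu]$, and at most $C[\mu]\norm V_\infty$ if $\int\lambda^{-1}\dd\mu=0$. The columns of $M_\mu(x)$ are obtained by applying $E(x)$ to these elements.

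Now let $x_0$ run through $n^{-1/2}\Z^n$, extend the corresponding fields by zero, and put
\[w:=1+\sum_{x_0}\big(\abs{E_{x_0}}+\abs{E'_{x_0}}\big),\qquad\tilde w:=\sum_{x_0}1_{B_1(x_0)}\abs{\nabla E_{x_0}} .\]
Since $\abs{P_1(x-y)-P_1(x_0-y_0)}\leq C\rho(x-y)$ on $B_1(x_0)\times B_1(y_0)$, all assertions follow from \eqref{localkernel}. The kernel represents the operator on all of $L^2$, because $\norm{K_\mu(x,\cdot)}_2\leq C[\mu]w(x)$. Note also that these formulas are continuous in $\mu$ at each $(x,y)$ outside a fixed null set. The kernels in \eqref{definition} are thus jointly measurable.
\end{proof}

\begin{lem}\label{resolventlem}
For $\lambda\in\Sigma$ there is a matrix field $m_\lambda$, measurable in $\lambda$, with $(\lambda+L)m_\lambda=I$ columnwise in $\R^n$, such that
\begin{align}
&\norm{m_\lambda-\lambda^{-1}I}_{H^1(B_2(x_0))}\leq C\norm V_\infty,\label{mbound}\\
&\Big\|R(\lambda)g-m_\lambda P_1(x_0-y_0)\int g\dd y\Big\|_{L^2(B_2(x_0))}\leq C\rho(x_0-y_0)\norm g_2\label{frozen}
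\end{align}
for all $x_0,y_0\in\R^n$ and all $g\in L^2$ supported in $B_2(y_0)$. If $\Div V=0$, then $m_\lambda=\lambda^{-1}I$.
\end{lem}

\begin{proof}
Write $R=R(\lambda)$, and let $R_0$ be the same operator for $A=I$ and $V=0$. If $g_\lambda$ is the kernel of $(\lambda-\Delta)^{-1}$, a partial fraction decomposition of the symbol shows that $R_0$ has kernel
\[g_\lambda I+\lambda^{-1}\nabla^2(\GL-g_\lambda).\]
On $\Sigma$ we have $\abs\lambda\geq1$ and $\abs{\arg\lambda}\leq\theta$, so $\abs{\partial_\xi^\alpha(\lambda+\abs\xi^2)^{-1}}\leq C_\alpha\jb\xi^{-2-\abs\alpha}$. Hence $g_\lambda$ and its derivatives decay faster than any power on $\abs x\geq1$, uniformly in $\lambda$. We use the kernels for distant cubes and Plancherel's theorem for neighbouring ones. This shows that
\[(\lambda-\Delta)^{-1},\qquad R_0-\lambda^{-1}\e^\Delta\PP,\qquad\nabla R_0,\qquad R_0\Div,\qquad\nabla R_0\Div\]
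belong to $\J$. Here and in the rest of the proof, all norms are bounded uniformly in $\lambda\in\Sigma$.

Put $Du:=(A-I)\nabla u+Vu$. On $H^{-1}$ we have
\begin{align}\label{secondresolvent}
R-R_0=R_0\Div DR=R\Div DR_0 .
\end{align}
The operator $T:=I-DR_0\Div$ acts on matrix fields and belongs to $\J$. By \eqref{secondresolvent}, it has the bounded inverse $I+DR\Div$ on $L^2$. Lemma~\ref{jaffardlem} below gives $T^{-1}\in\J$. Since $R\Div=R_0\Div T^{-1}$, we conclude that
\[R\Div\in\J,\qquad\nabla R\Div\in\J .\]
Let $Uh:=R\Div(Vh)$. Then $\norm U_\J+\norm{\nabla U}_\J\leq C\norm V_\infty$, and \eqref{secondresolvent} yields
\begin{align}\label{modJ}
R=(I+U)R_0+R\Div(A-I)\nabla R_0\ \in\ \lambda^{-1}(I+U)\e^\Delta\PP+\J .
\end{align}

As in the principal part approximation used for the Kato problem (cf.~\cite{HT}), we apply the operator to constants and put $m_\lambda c:=\lambda^{-1}(c+Uc)$ for $c\in\C^n$. The series defining $Uc$ converges in $H^1_\loc$, and its terms are continuous in $\lambda$. Hence $m_\lambda$ is measurable, \eqref{mbound} holds, and $(\lambda+L)Uc=\Div(Vc)=-Lc$ in $\R^n$. Thus $(\lambda+L)m_\lambda=I$.

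Let $\norm g_2=1$ and $d:=\jb{x_0-y_0}$, and put
\[h(x):=\int\big(P_1(x-y)-P_1(x_0-y_0)\big)g(y)\dd y .\]
By \eqref{modJ}, the function in \eqref{frozen} equals $\lambda^{-1}(I+U)h$ up to an error of norm at most $Cd^{-n-1}$. By \eqref{oseen},
\[\abs{h(x)}\leq C\jb{x-x_0}d^{-n-1}\quad\text{if }\abs{x-x_0}\leq\tfrac d2+2,\qquad
\abs{h(x)}\leq C\big(\jb{x-y_0}^{-n}+d^{-n}\big)\quad\text{for all }x.\]
Hence \eqref{blocksum} bounds $\norm{(I+U)h}_{L^2(B_2(x_0))}$ by a constant times
\[d^{-n-1}\int_{\abs{x-x_0}\leq d/2}\frac{\mathrm dx}{\jb{x-x_0}^n}+\int_{\abs{x-x_0}>d/2}\frac{\jb{x-y_0}^{-n}+d^{-n}}{\jb{x-x_0}^{n+1}}\dd x\leq C\,\frac{\log(2+d)}{d^{n+1}} .\]
This is \eqref{frozen} with the logarithm. In particular, $\norm{R_{ij}}\leq C\jb{i-j}^{-n}$.

Suppose $\Div V=0$. Let $\eta\in C_0^\infty$ equal $1$ near the origin and put $\eta_N:=\eta(\cdot/N)$. Then $U(\eta_Nc)=R\big((Vc)\nabla\eta_N\big)$, which is $O(1/N)$ in $L^2_\loc$ by the last bound. Hence $Uc=0$ and $m_\lambda=\lambda^{-1}I$.

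Finally, let $Vu=-u\otimes b$ with constant $b$. Since $b\cdot\nabla$ commutes with $\PP$ and $R\PP=R$, we have $UR_0=U(\lambda-\Delta)^{-1}\in\J$. Thus $R\in\lambda^{-1}\e^\Delta\PP+\J$, and \eqref{frozen} without the logarithm follows from the first bound for $h$.
\end{proof}

\begin{lem}\label{chainlem}
Let $\mathcal L$ be $L$ or $L^*$. For a ball $B$ put
\[X_N(B):=\big\{\mathbf u=(u_0,\dots,u_N)\in L^2(B)^{N+1}\ \big|\ \mathcal Lu_j=u_{j+1}\text{ in }B\text{ for }j<N\big\}.\]
Then $X:=X_{2n}(B_2(x_0))$ is a Hilbert space with the $L^2$ norm. There is a field $E$ on $B_1(x_0)$ of linear maps $E(x):X\to\C^n$ such that $u_0=E(\cdot)\mathbf u$ almost everywhere for every $\mathbf u\in X$, and
\[\norm E_{L^p(B_1(x_0))}+\norm{\nabla E}_{L^2(B_1(x_0))}\leq C .\]
Here $p=\infty$ if $n=2$ or $A$ is regular, and $p=p(n,\kappa)>\frac{2n}{n-2}$ otherwise.
\end{lem}

\begin{proof}
We begin with Caccioppoli's inequality. Let $s\leq1$, $c\in\C^n$, $u\in H^1(B_{2s})$ and $\mathcal Lu=\Div F$ in $B_{2s}$, where the balls have an arbitrary common centre. We claim that
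\begin{align}\label{caccioppoli}
\int_{B_s}\abs{\nabla u}^2\leq C\int_{B_{2s}}\big(s^{-2}\abs{u-c}^2+\abs u^2+\abs F^2\big).
\end{align}
For $s\leq\sigma<\tau\leq2s$ let $\eta$ be a standard cut-off function between $B_\sigma$ and $B_\tau$, and put $\Theta:=(\tau-\sigma)^{-1}\norm{u-c}_{L^2(B_{2s})}$. We correct $\eta^2(u-c)$ with the Bogovski\u\i{} operator on $B_\tau$; see \cite[III.3]{Galdi}. This gives a solenoidal $\varphi\in H^1_0(B_\tau)$ with $\norm\varphi_2+\norm{\nabla\varphi-\eta^2\nabla u}_2\leq C\Theta$. Testing with $\varphi$, we obtain for both choices of $\mathcal L$
\[\int_{B_\sigma}\abs{\nabla u}^2\leq\frac12\int_{B_\tau}\abs{\nabla u}^2+C\Theta^2+C\int_{B_{2s}}\big(\abs u^2+\abs F^2\big).\]
The iteration lemma \cite[Ch.~V, Lemma~3.1]{Gia} removes the first term on the right and gives \eqref{caccioppoli}. A right-hand side $g\in L^2(B)$ on a ball of radius $s\leq2$ is of the form $\Div F$ with $F=-\nabla\GL*(1_Bg)$. By Young's inequality, $\norm F_{L^2(B)}\leq Cs\norm g_2$ and $\norm F_{L^{2+2/n}(B)}\leq C\norm g_2$.

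From now on balls are centred at $x_0$ unless indicated. By \eqref{caccioppoli}, each $X_N(B)$ is closed. For $\sigma<\tau\leq2$, consider the map $X_N(B_\tau)\to X_{N-1}(B_\sigma)$ which restricts and omits the last entry. It factors through the embedding $H^1(B_\sigma)\to L^2(B_\sigma)$, whose singular values are $O(j^{-1/n})$. It therefore belongs to the Schatten class of order $2n$. We compose $n$ such maps, with radii $2-\frac j{2n}$. By H\"older's inequality for Schatten classes, the restriction $X\to X_n(B_{3/2})$ has Hilbert--Schmidt norm at most $C$.

We show below that
\begin{align}\label{localLp}
\norm{u_0}_{H^1(B_1)}+\norm{u_0}_{L^p(B_1)}\leq C\norm{\mathbf u}_{X_n(B_{3/2})} .
\end{align}
An orthonormal basis $(\mathbf u^k)$ of $X$ then satisfies $\sum_k(\norm{u^k_0}_{H^1(B_1)}^2+\norm{u^k_0}_{L^p(B_1)}^2)\leq C$. By Minkowski's inequality, $E(x)\mathbf u:=\sum_k(\mathbf u,\mathbf u^k)\,u^k_0(x)$ has the required properties.

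The $H^1$ bound in \eqref{localLp} follows from \eqref{caccioppoli}. Write $u=u_0$ and $u_1=\Div F$ in $B_{3/2}$. For all balls $B$ with $2B\Subset B_{3/2}$, \eqref{caccioppoli} and the Sobolev--Poincar\'e inequality give
\[\fint_B\abs{\nabla u}^2\leq C\Big(\fint_{2B}\abs{\nabla u}^{\frac{2n}{n+2}}\Big)^{\frac{n+2}n}+C\fint_{2B}\big(\abs u+\abs F\big)^2 .\]
Both $u$ and $F$ are controlled in $L^{2+2/n}_\loc$. Gehring's lemma \cite[Ch.~V, Proposition~1.1]{Gia} thus bounds $\nabla u$ in $L^{2+\varepsilon}(B_1)$ for some $\varepsilon=\varepsilon(n,\kappa)>0$. By Sobolev's embedding, \eqref{localLp} holds with $p=\infty$ if $n=2$, and with some $p>\frac{2n}{n-2}$ if $n\geq3$.

Now let $A$ be regular. Fix $x\in B_1$, and put $D_j:=B_{2^{-j-2}}(x)$ and $\abs u_j:=(\fint_{D_j}\abs u^2)^{1/2}$. Let $\mathcal Lu=g$ in $B_{3/2}$. For $j\geq1$ let $v_j\in H^1_0(D_j)$ be the solenoidal field for which $u-v_j$ solves the homogeneous system with $V=0$ in $D_j$. The energy estimate, Poincar\'e's inequality and \eqref{caccioppoli} give
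\[\abs{v_j}_j\leq C2^{-j}\big(\abs u_j+2^{-j}\abs{\nabla u}_j+\abs g_j\big)\leq C2^{-j}\big(\abs u_{j-1}+\abs g_{j-1}\big).\]
On $D_J$ with $J\geq2$ we write $u=(u-v_1)+\sum_{j=1}^{J-2}(v_j-v_{j+1})+v_{J-1}$. We apply \eqref{regular} to $u-v_1$ in $D_1$ and to $v_j-v_{j+1}$ in $D_{j+1}$, and obtain
\[\abs u_J\leq C\sum_{j=0}^J2^{-j}\big(\abs u_j+\abs g_j\big).\]
For $\mathbf u\in X_n(B_{3/2})$ of norm one, induction on $l=0,\dots,n$ now shows that $\abs{u_k}_J\leq C2^{J(n-l)/2}$ for all $J$ and all $k\leq n-l$. The case $l=n$ and Lebesgue's differentiation theorem give \eqref{localLp} with $p=\infty$.
\end{proof}

The last lemma is known. It goes back to \cite{J}, and operator-valued versions can be found in \cite{KB} and \cite[Section~6]{Merz}. Since the uniformity of the constant matters here, we include the short proof by the method of \cite{Sun,GK}.

\begin{lem}\label{jaffardlem}
If $T$ is invertible on $L^2$ with $\norm T_\J\leq\beta$ and $\norm{T^{-1}}\leq\beta$, then $\norm{T^{-1}}_\J\leq C(n,\beta)$.
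\end{lem}

\begin{proof}
For $H\in\J$ and $N\geq1$, each row sum and column sum of $(\norm{H_{ij}})$ is at most $C(N^n\norm H+N^{-1}\norm H_\J)$. We optimize in $N$ and use $\jb{i-j}^{n+1}\leq C(\jb{i-k}^{n+1}+\jb{k-j}^{n+1})$. With $\vartheta:=\frac1{n+1}$ this gives
\[\norm{H^2}_\J\leq C\norm H_\J^{2-\vartheta}\norm H^\vartheta .\]
Let $\alpha:=\frac12(C_0\beta)^{-2}$ and $H:=I-\alpha T^*T$. Then $\norm H\leq\tau:=1-\alpha\beta^{-2}\in(0,1)$. The numbers $b_j:=\tau^{-2^j}\norm{H^{2^j}}_\J$ satisfy $b_{j+1}\leq Cb_j^{2-\vartheta}$, whence $b_j\leq\exp(C(2-\vartheta)^j)$ with $C=C(n,\beta)$. Therefore $\norm{H^{2^j}}_\J\leq1/(2C_0)$ for some $j=j(n,\beta)$. The series $T^{-1}=\alpha\sum_{k\geq0}H^kT^*$ thus converges in $\J$ with the asserted bound.
\end{proof}

\section{Proof of optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\lambda:=\lambda_1=2\pi i$. In (i)--(iii) we have $\Div V=0$. Taking the first Fourier coefficient in time, we find for bounded $g$ supported in $B_N(0)$
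\begin{align}\label{firstmode}
\Big|\lambda R(\lambda)g(x)-\int P(x-y)g(y)\dd y\Big|\leq C\norm g_\infty\mathcal R_N(x)\qquad(\abs x>N).
\end{align}

(i) Let $v\in C^\infty_{0,\sigma}(\R^n)$, and put $F:=\nu(\nabla v+\nabla v^\top)$, $Z:=\int F\dd y$ and $g:=\lambda v-\Div F$. Then $R(\lambda)g=v$ has compact support. Since the rows of $P$ are gradients, $\int P(x-y)v(y)\dd y=0$ for large $\abs x$. Integration by parts therefore gives
\[\int P(x-y)g(y)\dd y=-\nabla(Z:P)(x)+O(\abs x^{-n-2}).\]
By \eqref{firstmode}, the hypothesis and homogeneity, $Z:P=0$. As $Z$ is symmetric and traceless, $Z=0$.

Thus $\int S\nabla\nu\cdot v=0$ for all symmetric matrices $S$ and all $v\in C^\infty_{0,\sigma}$, so $S\nabla\nu$ is a gradient. Hence the distribution $\nabla^2\nu$ commutes with every symmetric matrix, and $\nabla^2\nu=cI$ for a scalar distribution $c$. For $j\neq i$ we get $\partial_ic=\partial_j\partial_i\partial_j\nu=0$. So $\nu$ is a bounded polynomial, that is, a constant.

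(ii) Let $H(x):=x_1^3-3x_1x_2^2$ and
\[b(x):=(n-1)\abs x^{-2}\nabla H(x)+6\abs x^{-4}H(x)\,x .\]
Since $H$ is a harmonic cubic, $b$ is solenoidal, homogeneous of degree zero, and has mean zero on the unit sphere $\mathbb S$. With the first unit vector $e_1$, put
\[Z:=\int_{\mathbb S}(Pe_1)\otimes b=\frac n{\omega_n}\int_{\mathbb S}x_1\,x\otimes b .\]
The trace of $Z$ is a multiple of $\int_{\mathbb S}x_1H=0$. Moreover,
\[Z_{11}=\frac n{\omega_n}\int_{\mathbb S}\Big(3(n-1)(x_1^4-x_1^2x_2^2)+6(x_1^6-3x_1^4x_2^2)\Big)>0,\]
because $\int_{\mathbb S}x_1^4=3\int_{\mathbb S}x_1^2x_2^2$ and $\int_{\mathbb S}x_1^6=5\int_{\mathbb S}x_1^4x_2^2$. Thus $S:=Z+Z^\top$ is symmetric and traceless with $Z:S>0$. Choose $\varphi\in C^\infty_{0,\sigma}$ and $\psi\in C_0^\infty$ with $\varphi=\nabla\psi=Sx$ near the origin.

Let $g\in C_0^\infty(B_1(0))$ with $\int g=e_1$, and put $u:=R(\lambda)g$ and $v:=\lambda u-\PP g$. Theorem~\ref{main} gives $u=\lambda^{-1}Pe_1+O(\abs x^{-n-1}\log\abs x)$. We test the equation for $u$ with $\varphi(x/N)$ and use $\Div v=0$. As $N\to\infty$,
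\begin{align*}
\int v\cdot(\varphi-\nabla\psi)\big(\tfrac xN\big)\dd x
&=\frac1{N^2}\int u\cdot(\Delta\varphi)\big(\tfrac xN\big)\dd x+\frac1N\int u\otimes b:(\nabla\varphi)\big(\tfrac xN\big)\dd x\\
&=\frac{Z:S}\lambda\,\frac{\log N}N+O\Big(\frac1N\Big).
\end{align*}
The integrand on the left is supported where $\abs x$ is comparable to $N$. If $\mathcal R_1(x)=o(\abs x^{-n-1}\log\abs x)$, then \eqref{firstmode} makes the left-hand side $o(N^{-1}\log N)$, a contradiction.

(iii) The example is a solenoidal variant of \textsc{De Giorgi}'s \cite{DG}. Write $r=\abs x$ and $\hat x=x/r$. For $m>0$ put
\[\mathcal N\xi:=\xi\hat x+\big(1-\tfrac n2\big)\xi^\top\hat x,\qquad A_m:=I+m\,\mathcal N^\top\mathcal N .\]
The tensor $A_m$ is symmetric, satisfies \eqref{ellipticity}, and is smooth for $x\neq0$. Fix a skew-symmetric matrix $J\neq0$. Every field $u=h(r)Jx$ is solenoidal, and
\begin{align*}
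\mathcal N^\top\mathcal N\nabla u&=r^{-2}\big(rh'+\tfrac n2h\big)\big(Jx\otimes x+(1-\tfrac n2)\,x\otimes Jx\big),\\
\nabla u+\nabla u^\top&=r^{-1}h'\,(Jx\otimes x+x\otimes Jx).
\end{align*}
For radial $\beta$ we have $\Div(\beta\,Jx\otimes x)=(r\beta'+(n+1)\beta)Jx$ and $\Div(\beta\,x\otimes Jx)=\beta Jx$. Together with $\Delta u=(h''+\frac{n+1}rh')Jx$, this gives
\begin{align}
&\Div(A_m\nabla u)=(\mathcal Hh)Jx,\qquad\mathcal H:=r^{-2}\Big((1+m)\big(r\partial_r+\tfrac n2\big)^2-\tfrac{n^2}4\Big),\label{radial1}\\
&\Div\big(\beta(\nabla u+\nabla u^\top)\big)=r^{-n-1}(\beta r^{n+1}h')'\,Jx .\label{radial2}
\end{align}
The kernel of $\mathcal H$ is spanned by $r^{-a_\pm}$ with $a_\pm:=\frac n2\big(1\pm(1+m)^{-1/2}\big)$.

Since $q>\frac{2n}{n-2}$, we can choose $m$ so large that $q(a_--1)\geq n$. The everywhere convergent series
\[h(r):=r^{-a_-}\sum_{j\geq0}c_jr^{2j},\qquad c_0:=1,\quad c_j:=\frac{\lambda\,c_{j-1}}{2j(1+m)(2j+a_+-a_-)},\]
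solves $\mathcal Hh=\lambda h$. Let $\eta$ be smooth with $\eta=1$ for $r\leq2$ and $\eta=0$ for $r\geq3$, and put $u:=\eta hJx$. Then $u\in H^1_\sigma$ because $a_-<\frac n2$, but $u\notin L^q(B_1(0))$. A point has capacity zero, so \eqref{radial1} shows that $u=R(\lambda)g$ with $g\in C_0^\infty$ supported in $\{2\leq r\leq3\}$.

If \eqref{expansion} held with $W\in L^q_\loc$, we would get $\abs u\leq C(1+W)$ in $B_1(0)$, which is impossible. The force $f=\e^{\lambda t}g$ contradicts \eqref{maxreg} for $q$. Estimate \eqref{maxreg} for $q'$ would make $R(\bar\lambda)$ bounded on $L^{q'}$. Its adjoint $R(\lambda)$ would then be bounded on $L^q$, which we have just excluded.

(iv) Formulas \eqref{radial1} and \eqref{radial2} hold for all $n\geq2$. Choose $m$ with $a_+=a$. For $r\geq1$ and small $\varepsilon>0$ put
\[h(r,t):=r^{-a}+\varepsilon r^{-a-1}\cos r\,\cos2\pi t,\qquad
\beta(r,t):=\frac1{r^{n+1}\partial_rh}\int_1^rs^{n+1}(\partial_th-\mathcal Hh)(s,t)\dd s .\]
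The denominator equals $r^{n-a}(-a+O(\varepsilon))$. Since $\mathcal Hr^{-a}=0$, the integrand is a combination of $s^{n-a-j}\cos s$ and $s^{n-a-j}\sin s$, $j=0,1,2$, with coefficients of size $O(\varepsilon)$ that depend only on $t$. As $n-a>0$, one integration by parts bounds the integral by $C\varepsilon r^{n-a}$. For small $\varepsilon$, the function $\beta$ is therefore smooth with $\abs\beta\leq\frac14$.

Let $\chi(r)\in[0,1]$ be smooth with $\chi=0$ for $r\leq2$ and $\chi=1$ for $r\geq3$. Put
\[A(x,t)\xi:=\xi+\chi\big(m\,\mathcal N^\top\mathcal N\xi+\beta(\xi+\xi^\top)\big),\qquad u:=\chi hJx,\qquad\mathfrak p:=0 .\]
Then $A$ is smooth and symmetric and satisfies \eqref{ellipticity}. By \eqref{radial1}, \eqref{radial2} and the choice of $\beta$, the force $f:=\partial_tu-\Div(A\nabla u)$ vanishes for $r\geq3$. Since $a>\frac n2\geq1$, we have $\nabla u\in L^2(G)$ and $u\to0$ at infinity. Finally,
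\[u^\bot=\varepsilon r^{-a}\cos r\,\cos2\pi t\;J\hat x\qquad(r\geq3),\]
which has the asserted size.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} W.~Arendt and S.~Bu. The operator-valued Marcinkiewicz multiplier theorem and maximal regularity. \emph{Math. Z.}, 240:311--343, 2002.

\bibitem{BV} L.~Brandolese and F.~Vigneron. New asymptotic profiles of nonstationary solutions of the Navier--Stokes system. \emph{J. Math. Pures Appl.}, 88:64--86, 2007.

\bibitem{CY} J.~Choi and M.~Yang. Fundamental solutions for stationary Stokes systems with measurable coefficients. arXiv:1705.02736.

\bibitem{CGO} J.~G. Conlon, A.~Giunti, and F.~Otto. Green's function for elliptic systems: existence and Delmotte--Deuschel bounds. arXiv:1602.05625.

\bibitem{DG} E.~De~Giorgi. Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. \emph{Boll. Un. Mat. Ital. (4)}, 1:135--137, 1968.

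\bibitem{EK} T.~Eiter and M.~Kyed. Estimates of time-periodic fundamental solutions to the linearized Navier--Stokes equations. \emph{J. Math. Fluid Mech.}, 20:517--529, 2018. arXiv:1610.09249.

\bibitem{ES} T.~Eiter and A.~L. Silvestre. Representation formulas and far-field behavior of time-periodic incompressible viscous flow around a translating rigid body. arXiv:2402.12213.

\bibitem{FS} C.~Fefferman and E.~M. Stein. Some maximal inequalities. \emph{Amer. J. Math.}, 93:107--115, 1971.

\bibitem{Galdi} G.~P. Galdi. \emph{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems.} 2nd ed., Springer, 2011.

\bibitem{Gia} M.~Giaquinta. \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems.} Princeton University Press, 1983.

\bibitem{GK} K.~Gr\"ochenig and A.~Klotz. Norm-controlled inversion in smooth Banach algebras, II. arXiv:1211.2974.

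\bibitem{H} L.~Haardt. $\mathrm L^p$-extrapolation via non-local decay estimates: theory and applications to the generalized Stokes operator with rough coefficients. arXiv:2609.10427.

\bibitem{HT} L.~Haardt and P.~Tolksdorf. On Kato's square root property for the generalized Stokes operator. arXiv:2410.18787.

\bibitem{HK} T.~Hishida and M.~Kyed. On the asymptotic structure of steady Stokes and Navier--Stokes flows around a rotating two-dimensional body. arXiv:1809.03164.

\bibitem{J} S.~Jaffard. Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:461--476, 1990.

\bibitem{KB} L.~K\"ohldorfer and P.~Balazs. Wiener pairs of Banach algebras of operator-valued matrices. arXiv:2407.16416.

\bibitem{Kyed} M.~Kyed. A fundamental solution to the time-periodic Stokes equations. \emph{J. Math. Anal. Appl.}, 437:708--719, 2016. arXiv:1505.04115.

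\bibitem{Merz} K.~Merz. A H\"ormander spectral multiplier theorem for fractional Hardy operators. arXiv:2610.31532.

\bibitem{Sun} Q.~Sun. Wiener's lemma for infinite matrices with polynomial off-diagonal decay. \emph{C. R. Math. Acad. Sci. Paris}, 340:567--570, 2005.

\bibitem{T1} P.~Tolksdorf. A non-local approach to the generalized Stokes operator with bounded measurable coefficients. arXiv:2011.13771.

\bibitem{T2} P.~Tolksdorf. On off-diagonal decay properties of the generalized Stokes semigroup with bounded measurable coefficients. arXiv:2103.03226.

\end{thebibliography}
\end{document}
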